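\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\CROSS}{\mathsf{CROSS}}
\newcommand{\Attach}{\mathsf{Attach}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{Learning Connected Components Deterministically\\
using $O(n)$ CUT Queries in Weighted Undirected Graphs}
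\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a \emph{deterministic} polynomial time algorithm that finds the connected
components of an unknown $n$-vertex graph with arbitrary positive edge weights using
$O(n)$ $\CUT$ queries. This is optimal. The bound was previously known only for randomized
algorithms [Liao and Chakrabarty, 2024], while the best deterministic bounds were
$O(n\log n)$ with weights and $O(n\log n/\log\log n)$ without. We also find the edges of a
spanning forest deterministically. This takes an optimal $O(n)$ queries if the graph is
unweighted or has weights in $[1,n^{1-\eps}]$, and $O(n\log\log n)$ queries in general.
For general weights, $O(\log n\log\log n)$ random bits bring the cost down to $O(n)$, both
in expectation and with high probability.
\end{abstract}

\section{Introduction}

In graph learning, an algorithm knows the vertices of a graph but sees the edges only
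through an oracle, and it is charged for each question it asks. Often we do not need the
entire graph, and a basic task is to learn just enough to tell which vertices are
connected to which.

We study this task with \emph{cut queries}. The hidden graph $G=(V,E,w)$ is undirected,
has $n$ vertices, and has a real weight $w(e)>0$ on each edge. For $S\subseteq V$, the
query $\CUT(S)$ reports the total weight of the edges between $S$ and $V\setminus S$. We
want the connected components of $G$ or, more ambitiously, a \emph{spanning forest}, by
which we mean a spanning tree of each component. Cut functions are symmetric and
submodular, so these problems are also test cases for the query complexity of symmetric
submodular function minimization (SFM).

The randomized complexity is understood. Apers et al.~\cite{AEG22} found a spanning forest
of an unweighted graph with zero error and $O(n)$ expected queries. Liao and
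Chakrabarty~\cite{LC24}, improving on~\cite{CL23}, did the same for weighted graphs,
matching an $\Omega(n)$ lower bound of Auza and Lee~\cite{AL21}. Deterministic algorithms
have lagged behind. To our knowledge, the best bound for weighted graphs is the
$O(n\log n)$ of binary search (Harvey~\cite{Har08}), even for deciding whether $G$ is
connected. For unweighted graphs it is the $O(n\log n/\log\log n)$ of~\cite{LC24}, who ask
whether $O(n)$ is possible. Our main result removes the randomness from the optimal bound
for connectivity, with no assumption on the weights.

\begin{theorem}\label{thm:main}
A deterministic polynomial time algorithm finds the connected components of any $n$-vertex
graph with positive real edge weights using $O(n)$ $\CUT$ queries.
\end{theorem}

This is optimal up to a constant factor even for unweighted graphs. On such graphs a cut
query can be simulated with $O(\log n)$ bits of communication, and deciding connectivity
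deterministically takes $\Omega(n\log n)$ bits~\cite{HMT88}. The theorem extends to
weighted hypergraphs (Corollary~\ref{cor:hyper}).

The algorithm of Theorem~\ref{thm:main} can conclude that two vertices are connected
without learning a path between them. Our second result recovers edges. Part~(a) is
optimal and answers the question of~\cite{LC24}.

\begin{theorem}\label{thm:forest}
A spanning forest can be found deterministically in polynomial time using
\begin{itemize}
\item[(a)] $O(n)$ $\CUT$ queries if the graph is unweighted or, more generally, if all
weights lie in $[1,n^{1-\eps}]$ for a fixed $\eps\in(0,1]$;
\item[(b)] $O(n\log\log n)$ $\CUT$ queries for arbitrary positive real weights.
\end{itemize}
\end{theorem}

We do not know how to remove the $\log\log n$ factor in part~(b) deterministically. Very
little randomness suffices, however, and this gives a strengthening of the main theorem
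of~\cite{LC24} in its full generality.

\begin{theorem}\label{thm:rand}
For arbitrary positive real weights, a zero-error polynomial time algorithm finds a
spanning forest using $O(\log n\log\log n)$ random bits. It makes $O(n)$ $\CUT$ queries
with probability $1-O(n^{-1/8})$, and $O(n\log\log n)$ queries on every run. In particular
it makes $O(n)$ queries in expectation.
\end{theorem}

\paragraph{Perspective.}
No superlinear query lower bound is known for symmetric SFM (see~\cite{CL26}). For
deterministic algorithms, connectivity was a natural candidate: it needs $\Omega(n\log n)$
queries if the oracle says only whether a cut is empty, and real weights hide the number
of edges in a cut. Theorem~\ref{thm:main} and its hypergraph extension rule out this
candidate. The deterministic bounds now stand as follows.

\begin{center}
\begin{tabular}{lccc}
\hline
Problem & Previous & This paper & Lower bound\\
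\hline
Components, weighted & $O(n\log n)$ & $O(n)$ & $\Omega(n)$\\
Spanning forest, unweighted & $O(n\log n/\log\log n)$ & $O(n)$ & $\Omega(n)$\\
Spanning forest, weighted & $O(n\log n)$ & $O(n\log\log n)$ & $\Omega(n)$\\
\hline
\end{tabular}
\end{center}

\subsection{Technical Contribution}

Like~\cite{AEG22,LC24}, we use Bor\r{u}vka phases to reduce to a bipartite graph with red
nodes $R$ and blue nodes $B$, in which every red node has a neighbor. Those papers sample
$B$ at random to get a sparse subgraph, which they then reconstruct. We have to replace
the sampling.

Our basic operation is a \emph{scan}. We go through a list of blue sets, use coin weighing
to find the red nodes adjacent to the current set, and put these nodes aside. A red node
is paid for only once, whatever its degree. If the list is polynomially shorter than
$|R|$, a scan costs $O(1)$ queries per red node. The difficulty is to design a short list
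that tells each red node something useful.

\paragraph{Connected components (Theorem~\ref{thm:main}).}
Cut $R$ into batches of $s$ nodes. If every batch has fewer than $3s$ neighbors, we can
afford to learn these neighborhoods. We then color the blue nodes with few colors so that
no batch sees a color twice. Scanning the color classes gives every red node a neighbor.

A batch with $3s$ neighbors spoils this plan, but it allows a different kind of progress.
We recurse on the batch and these neighbors \emph{with the roles of red and blue
exchanged}. This assigns each of the $3s$ blue nodes to one of the $s$ nodes of the batch,
in its own component. We can therefore merge them into $s$ nodes, and try the batch again.
There are at most $|B|/2s$ recursive calls, each with at most $s$ nodes in the blue role.
The total size of the blue sides thus halves at each level of the recursion, and the costs
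form a geometric series.

\paragraph{Spanning forests (Theorems~\ref{thm:forest} and~\ref{thm:rand}).}
Merging blue nodes loses track of endpoints, so here we proceed differently. One scan
assigns every red node to a block of $\sqrt{|B|}$ blue nodes that contains a neighbor.
Recursing in the blocks gives the $\log\log n$ bound. To finish in a constant number of
scans, we search many small blocks simultaneously. This is valid if no edge joins one of
these blocks to the red nodes assigned to another, so we must color an unknown conflict
graph. For bounded weights an averaging argument does this. For arbitrary weights we use a
pairwise independent hash function.

\paragraph{Coin weighing.}
Scans must learn a nonnegative real vector of length $N$ with $h\ge N^{\eps}$ positive
entries from $O(h)$ subset sums. The known methods for this are
nonconstructive~\cite{BM15} or randomized~\cite{Choi13}, and the deterministic polynomial
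time method of Bshouty and Mazzawi~\cite{BM12} loses a factor $\log\log h$. We remove this
loss in Lemma~\ref{lem:coin}. The improvement is needed only for the running times in our
theorems.

\subsection{Related Works}

Rubinstein, Schramm and Weinberg~\cite{RSW18} began the study of minimum cut algorithms
with cut queries. Subquadratic deterministic algorithms are due to Anand, Saranurak and
Wang~\cite{ASW25}, Kenneth-Mordoch~\cite{KM26}, and, for weighted graphs,
Lee~\cite{Lee26}. The last two use $\widetilde O(n^{3/2})$ queries. On the lower bound
side, Zhang~\cite{Zha26} recently showed that zero-error connectivity needs $\Omega(n)$
queries already on unweighted graphs. Assadi, Chakrabarty and Khanna~\cite{ACK21} study
the trade-off between queries and rounds of adaptivity for spanning forests.

Chakrabarty and Liao learn a hidden partition with $O(n)$ rank queries~\cite{CL24}, and
find the components of a weighted hypergraph with $O(n)$ cut queries in
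expectation~\cite{CL26}. Our hypergraph corollary uses their reduction from hypergraphs to
graphs, with our algorithms in place of its two randomized subroutines.

\section{Preliminaries and Subroutines}

Logarithms are to base $2$. Running times count arithmetic operations and comparisons on
query answers at unit cost. Hidden constants may depend on a fixed parameter $\eps$ or
$\delta$. We assume that $n$ exceeds a suitable constant, since otherwise we can learn the
whole graph.

For disjoint $X,Y\subseteq V$, let $\CROSS(X,Y)$ be the total weight of the edges between
$X$ and $Y$. It costs three $\CUT$ queries, by the standard identity
\[
2\,\CROSS(X,Y)=\CUT(X)+\CUT(Y)-\CUT(X\cup Y).
\]

\begin{definition}
An \emph{instance} $(R,B)$ is a hidden bipartite graph with positive edge weights, red
nodes $R$ and blue nodes $B$. It is accessed by queries $\CROSS(X,Y)$ with $X\subseteq R$
and $Y\subseteq B$.
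\end{definition}

Any family of pairwise disjoint subsets of $V$, each labeled red or blue, is an instance.
We may also delete nodes of an instance, merge nodes on the same side (adding their
weights), or exchange the sides. A query to the new instance is one query to the old one.

A \emph{sum query} to a vector $x\in\mathbb R_{\ge0}^N$ returns $x(I)=\sum_{i\in I}x_i$
for a chosen $I\subseteq[N]$. Let $\|x\|_0$ be the number of positive entries of $x$.

\begin{lemma}\label{lem:coin}
Fix $\eps\in(0,1]$. A deterministic polynomial time algorithm learns any
$x\in\mathbb R_{\ge0}^N$ using $O(\|x\|_0+N^{\eps})$ sum queries. It need not know
$\|x\|_0$.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app}.
\end{proof}

\begin{lemma}[$\Scan$]\label{lem:scan}
Fix $\eps\in(0,1]$. Given an instance $(R,B)$ and sets $Y_1,\dots,Y_k\subseteq B$, we can
find for every $r\in R$ the first $Y_j$ containing a neighbor of $r$, or learn that there
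is none. This takes $O(|R|+k|R|^{\eps})$ queries and deterministic polynomial time.
\end{lemma}
\begin{proof}
Start with $X=R$. For $j=1,\dots,k$, apply Lemma~\ref{lem:coin} to the vector
$(\CROSS(\{r\},Y_j))_{r\in X}$, and remove from $X$ the nodes with a positive entry. A sum
query to this vector is one $\CROSS$ query. If step $j$ removes $h_j$ nodes, it costs
$O(h_j+|R|^{\eps})$ queries, and $\sum_j h_j\le|R|$.
\end{proof}

The following coloring lemma involves no queries.

\begin{lemma}\label{lem:rainbow}
Let $N_1,\dots,N_g$ be sets of size at most $L$. In polynomial time we can color their
union with at most $2L\sqrt g$ colors so that the elements of each $N_a$ get distinct
colors.
\end{lemma}
\begin{proof}
At most $gL/\sqrt g=L\sqrt g$ elements lie in more than $\sqrt g$ of the sets. Give each
of them a private color. Every other element shares a set with at most $(L-1)\sqrt g$
others. So greedy coloring handles the rest with at most $(L-1)\sqrt g+1\le L\sqrt g$
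further colors.
\end{proof}

\section{Deterministic $O(n)$-Query Algorithm}

We first treat the bipartite problem, which contains the new recursion, and then use it to
implement a Bor\r{u}vka phase.

\subsection{The Main Idea: Exchanging the sides of a bipartite graph}

Suppose that every red node of an instance has a neighbor. Algorithm~\ref{alg:attach}
finds for each red node a blue node in the same component, though not necessarily an
adjacent one. It keeps a partition $\calP$ of $B$ into \emph{classes}. A class is adjacent
to a red node or set if one of its members is.

\begin{algorithm}[ht]
\caption{$\Attach(R,B)$}\label{alg:attach}
\begin{algorithmic}[1]
\Require An instance $(R,B)$ in which every red node has a neighbor.
\Ensure A map $\varphi:R\to B$ with $r$ and $\varphi(r)$ in the same component for all $r$.
\State $m\gets|R|+|B|$. If $m\le100$, query all pairs and return a neighbor of each $r$.
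\State $s\gets\lceil m^{2/3}\rceil$; \ $\calP\gets\{\{b\}:b\in B\}$.
\State Split $R$ into $g=\lceil|R|/s\rceil$ batches $R_1,\dots,R_g$ of size at most $s$.
\For{$a=1,\dots,g$}
  \Repeat
    \State $Z_a\gets$ a set of $3s$ classes adjacent to $R_a$, or all of them if there are fewer.\label{ln:search}
    \If{$|Z_a|=3s$}
      \State $\psi\gets\Attach(Z_a,R_a)$.\label{ln:rec}
      \Comment{The classes are now red and $R_a$ is blue}
      \State In $\calP$, merge the classes of $Z_a$ that have the same image under $\psi$.\label{ln:merge}
    \EndIf
  \Until{the set found in Line~\ref{ln:search} had fewer than $3s$ classes}
\EndFor
\State For each $a$, let $N_a$ be the set of classes of $\calP$ that contain a class of $Z_a$.\label{ln:lists}
\State Color $N_1\cup\dots\cup N_g$ by Lemma~\ref{lem:rainbow}. Let $Y_j$ be the union of the classes of color $j$.
\State Run $\Scan$ on $Y_1,Y_2,\dots$ with $\eps=1/6$. Let $j(r)$ be the index found for $r$.\label{ln:scan}
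\State For $r\in R_a$, let $\varphi(r)$ be any member of the class of color $j(r)$ in $N_a$.
\State \Return $\varphi$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:attach}
Algorithm~\ref{alg:attach} is correct. It can be implemented deterministically in
polynomial time with $O(|R|+|B|)$ queries.
\end{theorem}

We prove correctness first and then bound the cost of a single call.

\begin{lemma}\label{lem:correct}
A call to $\Attach(R,B)$ executes Line~\ref{ln:rec} at most $|B|/2s$ times and returns a
valid map.
\end{lemma}
\begin{proof}
We use induction on $m$. The case $m\le100$ is clear. For $m>100$, the instance in
Line~\ref{ln:rec} has at most $4s\le4m^{2/3}+4<m$ nodes. Each of its red nodes has a
neighbor, by the choice of $Z_a$. So the inductive hypothesis applies to it. The map
$\psi$ takes at most $|R_a|\le s$ values, hence Line~\ref{ln:merge} reduces $|\calP|$ by
at least $2s$. This bounds the number of recursive calls and shows that the loops end.

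Let $H$ be the graph of the instance $(R,B)$. We claim that each class always lies within
one component of $H$. This holds at the start. Suppose it holds before a recursive call.
An edge of the instance $(Z_a,R_a)$ between a class $P$ and a node $r$ comes from an edge
of $H$ between $r$ and a member of $P$. So $P\cup\{r\}$ lies in one component of $H$.
Following a path from $P$ to $\psi(P)$, we see that $P\cup\{\psi(P)\}$ also lies in one
component of $H$. Thus Line~\ref{ln:merge} preserves the claim.

When the loop for batch $a$ ends, the classes in $Z_a$ cover all neighbors of $R_a$. From
then on classes only merge. So in Line~\ref{ln:lists} we have $|N_a|<3s$, and $N_a$
includes every final class adjacent to $R_a$. Let $r\in R_a$. Since $r$ has a neighbor, it
is adjacent to a class of $N_a$, and so $j(r)$ exists. Some class of color $j(r)$ is
adjacent to $r$. This class belongs to $N_a$, where it is the only one of its color. It
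therefore contains $\varphi(r)$, and by the claim $\varphi(r)$ is in the component of $r$.
\end{proof}

\begin{lemma}\label{lem:local}
For an absolute constant $C$, a call to $\Attach(R,B)$ makes at most $Cm$ queries outside
its recursive calls.
\end{lemma}
\begin{proof}
Assume $m>100$. To implement Line~\ref{ln:search}, divide $\calP$ into at most
$\lceil m/s\rceil\le2\sqrt s$ chunks of at most $s$ classes each. For one chunk after
another, apply Lemma~\ref{lem:coin} with $\eps=1/2$ to the vector of values
$\CROSS(R_a,P)$, where $P$ ranges over the chunk. Stop when the chunks run out or at least
$3s$ positive entries have been found, and discard any excess. At most $4s$ positive
entries are found, so this costs $O(4s+2\sqrt s\cdot\sqrt s)=O(s)$ queries.

By Lemma~\ref{lem:correct}, Line~\ref{ln:search} runs at most $g+|B|/2s=O(m/s)$ times, for
a total of $O(m)$ queries. The only other queries are in Line~\ref{ln:scan}. Since
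$g=O(m^{1/3})$, the number of colors is at most $6s\sqrt g=O(m^{5/6})$. By
Lemma~\ref{lem:scan}, the scan costs $O(m+m^{5/6}m^{1/6})=O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attach}]
We show by induction on $m$ that the total number of queries is at most $C(|R|+5|B|)$. For
$m\le100$ this follows from Lemma~\ref{lem:local}. Otherwise each recursive call costs at
most $C(3s+5s)=8Cs$, and the two lemmas bound the total by
\[
C(|R|+|B|)+\frac{|B|}{2s}\cdot8Cs=C(|R|+5|B|).
\]
The same induction bounds the sum of the instance sizes over all calls by $|R|+5|B|$. Each
call does polynomial work of its own, so the running time is polynomial.
\end{proof}

\subsection{Full Algorithm for Learning Components in $O(n)$ queries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep a partition of $V$ into parts, each contained in a component of $G$. Initially the
parts are singletons and all are \emph{live}. While live parts remain, we run the
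following phase.
\begin{enumerate}
\item Query the cut of every live part. A part with cut value zero is an entire component,
so we output it and it ceases to be live. Each remaining live part is adjacent to another
live part.
\item Go through the live parts, adding each to an initially empty family $I$ if it has no
edge to the parts already in $I$. This takes one $\CROSS$ query per part. Let $J$ be the
family of the other live parts.
\item Run $\Attach(J,I)$ and $\Attach(I,J)$. Merge every live part with its image.
\end{enumerate}
Both calls are legal. A part in $J$ has a neighbor in $I$ by construction. A part in $I$
has a live neighbor and none in $I$, so it has one in $J$. By Theorem~\ref{thm:attach},
only parts in the same component of $G$ are merged.

A phase that starts with $t$ live parts makes $O(t)$ queries. Every part surviving Step~1
is merged with a different part, so the phase ends with at most $t/2$ live parts. The
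total number of queries is $O(n+n/2+n/4+\cdots)=O(n)$.
\end{proof}

In a hypergraph, $\CUT(S)$ is the total weight of the hyperedges that meet both $S$ and
$V\setminus S$. The merging step in the next proof is due to Chakrabarty and
Liao~\cite{CL26}.

\begin{corollary}\label{cor:hyper}
The components of an $n$-vertex hypergraph with positive weights can be found
deterministically in polynomial time using $O(n)$ $\CUT$ queries.
\end{corollary}
\begin{proof}
For $U\subseteq V$, let $H[U]$ be the hypergraph on $U$ with hyperedges $e\cap U$. To find
its components when $|U|>1$, split $U$ into halves $U_1,U_2$. Recursively find the
families $R$ and $B$ of components of $H[U_1]$ and $H[U_2]$.

For disjoint $X,Y\subseteq V$, put $c(X,Y)=\CUT(X)+\CUT(Y)-\CUT(X\cup Y)$. A hyperedge $e$
contributes nothing unless it meets both sets. If it does, it contributes $2w(e)$ when
$e\subseteq X\cup Y$, and $w(e)$ otherwise. Each hyperedge meets at most one member of $R$
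and at most one member of $B$. Hence, if $X$ is a union of members of $R$ and $Y$ is a
union of members of $B$,
\[
c(X,Y)=\sum_{P\in R,\;P\subseteq X}\ \sum_{Q\in B,\;Q\subseteq Y}c(P,Q).
\]
So $c$ is the $\CROSS$ oracle of an instance $(R,B)$, in which two nodes are adjacent
exactly when a hyperedge meets both. Its components give those of $H[U]$.

Let $k$ be the number of non-isolated nodes of this instance. We find them with
$O(k+\sqrt{|U|})$ queries by applying Lemma~\ref{lem:coin} to the weighted degrees on each
side. We then run Theorem~\ref{thm:main} on these nodes. This costs $O(k)$, as a cut of a
bipartite graph is the sum of two $\CROSS$ values. The hypergraph $H[U]$ has at most
$|R|+|B|-k/2$ components, so the values of $k$ sum to at most $2n$ over the recursion. The
terms $\sqrt{|U|}$ sum to $O\bigl(\sum_{i\le\log n}2^i\sqrt{n/2^i}\bigr)=O(n)$.
\end{proof}

\section{Spanning Forest Algorithms}

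\subsection{Reduce to Finding Neighbors}

In the \emph{neighbor problem of size $t$}, we are given an instance with $|R|,|B|\le t$
in which every red node has a neighbor. We must output a neighbor of every red node. The
next lemma is a deterministic version of the framework of~\cite{AEG22,LC24}.

\begin{lemma}\label{lem:reduce}
A deterministic polynomial time algorithm finds a spanning forest using $O(n)$ $\CUT$
queries together with calls to a solver for the neighbor problem. In phase $i=0,1,\dots$
it makes at most three calls, of a size $t$ satisfying $n/\log n<t\le n/2^i$. If the
weights of $G$ lie in $[1,W]$, then the weights in every call lie in $[1,2W\log n]$.
\end{lemma}
\begin{proof}
We grow a forest, starting from the one with no edges. A tree is \emph{live} if an edge of
$G$ leaves it. We test this with one query for each tree that is ever formed, so with
$O(n)$ queries in all. Consider a phase with live trees $T_1,\dots,T_t$. By binary search
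in $T_a$, find a vertex $r_a\in T_a$ with a neighbor outside $T_a$. By concavity of the
logarithm, this costs $O(\sum_a\log|T_a|)=O(t\log(4n/t))$ queries.

Next, split $[t]$ into three sets with at most $2t$ $\CROSS$ queries. Go through $[t]$ in
increasing order. Put $a$ in $P_1$ if $r_a$ has a neighbor in a tree kept so far, and keep
$T_a$ otherwise. Then go through the kept trees in decreasing order. Put $a$ in $P_2$ if
$r_a$ has a neighbor in some $T_b$ with $b$ already in $P_3$, and put $a$ in $P_3$
otherwise.

For each $P\in\{P_1,P_2,P_3\}$ and $a\in P$, the vertex $r_a$ has a neighbor in
$V_P=V\setminus\bigcup_{b\in P}T_b$. For $P_1$ and $P_2$ this holds by construction. For
distinct $a,b\in P_3$, the vertex $r_a$ has no neighbor in $T_b$, by the first pass if
$b<a$ and by the second if $b>a$. So it holds for $P_3$ too.

For each nonempty $P$, form an instance with red nodes $\{r_a:a\in P\}$. For its blue
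nodes, cut $V_P$ into at most $t$ sets of size at most $\lceil n/t\rceil$. If
$t>n/\log n$, call the solver. In this case the blue sets have size at most $2\log n$,
which gives the claim about weights. If $t\le n/\log n$, solve the instance by binary
search with $O(t\log n)$ queries. In either case, one more binary search in the blue set
found for $r_a$ gives an edge leaving $T_a$, at a cost of $O(\log(4n/t))$ queries.

Add these edges to the forest, skipping any that would close a cycle. Each live tree is
joined to another, so the number of live trees at least halves. Thus $t\le n/2^i$ in
phase~$i$. The function $t\log(4n/t)$ is increasing for $t\le n$, so these terms sum to at
most $\sum_i(i+2)n/2^i=O(n)$. The terms $t\log n$, which occur only once $t\le n/\log n$,
also sum to $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}(b)]
By Lemma~\ref{lem:reduce}, it suffices to solve the neighbor problem with $O(t\log\log t)$
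queries. If $|B|\le4$, query all pairs. Otherwise cut $B$ into at most
$\lceil\sqrt{|B|}\rceil$ blocks of size at most $\lceil\sqrt{|B|}\rceil\le|B|^{3/4}$. Run
$\Scan$ on the blocks with $\eps=1/2$. This costs
\[
O\bigl(|R|+\sqrt{|B|}\sqrt{|R|}\bigr)=O(|R|+|B|)
\]
queries and assigns each red node to one block containing a neighbor. Recurse on each
block with the red nodes assigned to it. The instances at any one depth are disjoint on
both sides, so each depth costs $O(t)$. The depth is $O(\log\log t)$.
\end{proof}

\subsection{Search Many Blocks at Once}

Consider a neighbor problem of size $t$ and fix $\gamma\in(0,1)$. Cut $B$ into
$g=O(t^{1-\gamma})$ blocks $B_1,\dots,B_g$ of size at most $\lceil t^{\gamma}\rceil$. One
$\Scan$ with $\eps=\gamma$ costs $O(t)$ queries. It partitions $R$ into possibly empty
sets $R_1,\dots,R_g$ such that every node of $R_a$ has a neighbor in $B_a$.

\begin{definition}
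The pairs $(R_a,B_a)$ are the \emph{$\gamma$-groups}. Two distinct groups $a,b$
\emph{conflict} if an edge joins $R_a$ to $B_b$, or $R_b$ to $B_a$. A coloring of the
groups is \emph{proper} if conflicting groups have different colors.
\end{definition}

Two $\CROSS$ queries give the total weight of the edges between one group and any family
of other groups.

\begin{lemma}\label{lem:together}
Given a proper coloring of the $\gamma$-groups with $\kappa$ colors, the neighbor problem
can be solved deterministically with $O(t+\kappa t^{2\gamma})$ queries.
\end{lemma}
\begin{proof}
Fix a color, and let $X$ be the set of red nodes in groups of that color. For
$j\le\lceil t^\gamma\rceil$, let $Y_j$ consist of the $j$th node of each block of that
color, when there is one. Run $\Scan$ on $X$ and $Y_1,Y_2,\dots$ with $\eps=\gamma$, at a
cost of $O(|X|+t^{2\gamma})$. Each $r\in R_a\subseteq X$ has a neighbor in $B_a$, so it
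finds a set $Y_j$ containing a neighbor. As the coloring is proper, this neighbor must be
the $j$th node of $B_a$. Now sum the costs over the colors.
\end{proof}

Algorithm~\ref{alg:bounded} finds a proper coloring when the weights are bounded. It first
removes the neighborhoods of high-degree nodes by coin weighing, an idea also used in the
deterministic algorithm of~\cite{LC24}. It then chooses colors by a binary search on
averages. See~\cite{KM26} for another use of such a search with cut queries.

\begin{algorithm}[ht]
\caption{$\mathsf{BoundedWeightNeighbors}$}\label{alg:bounded}
\begin{algorithmic}[1]
\Require A neighbor problem $(R,B)$ of size $t$ with edge weights in $[1,t^{1-\delta}]$.
\Ensure A neighbor of every red node.
\For{$b\in B$}
  \If{$\CROSS(R,\{b\})\ge t^{1-\delta/2}$}
    \State Learn the neighbors of $b$ in $R$, output $b$ for them, and delete them from $R$.\label{ln:heavy}
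  \EndIf
\EndFor
\State Form the $\gamma$-groups of the remaining instance with $\gamma=\delta/8$. Set $\chi\gets\lceil t^{1-\delta/4}\rceil$.
\For{each group $a$}
  \State $\load(a)\gets\CROSS(R_a,B)+\CROSS(R,B_a)$.
  \If{$\load(a)\ge\chi$}
    \State Give $a$ a private color outside $[\chi]$.
  \Else
    \State Give $a$ a color in $[\chi]$ not yet used by any group conflicting with $a$.\label{ln:free}
  \EndIf
\EndFor
\State Finish with Lemma~\ref{lem:together}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:bounded}
For fixed $\delta\in(0,1]$, Algorithm~\ref{alg:bounded} solves the neighbor problem and
can be implemented deterministically in polynomial time with $O(t)$ queries.
\end{lemma}
\begin{proof}
In Line~\ref{ln:heavy}, the node $b$ has $h\ge t^{\delta/2}$ neighbors in $R$, because
each weight is at most $t^{1-\delta}$. Lemma~\ref{lem:coin} with $\eps=\delta/2$ finds
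them with $O(h)$ queries. They are then deleted, so the first loop costs $O(t)$. After
this loop, every blue node has weight less than $t^{1-\delta/2}$ to $R$. Therefore
\begin{equation}\label{eq:load}
\sum_a\load(a)=2\,\CROSS(R,B)\le2t^{2-\delta/2}.
\end{equation}

We now implement Line~\ref{ln:free}. For $K\subseteq[\chi]$, let $f(K)$ be the total
weight between group $a$ and the groups that already have a color in $K$. The function $f$
is additive, each value costs two queries, and $f([\chi])\le\load(a)<\chi$. If $f(K)<|K|$
and we cut $K$ into halves, then one half $K'$ satisfies $f(K')<|K'|$. After $O(\log t)$
queries we reach a color $c$ with $f(\{c\})<1$. All edge weights are at least $1$, so
$f(\{c\})=0$, and we give $a$ the color $c$. The second loop thus produces a proper
coloring with $O(t^{1-\gamma}\log t)=O(t)$ queries.

By~\eqref{eq:load}, at most $2t^{2-\delta/2}/\chi\le2\chi$ groups get private colors. So
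there are $\kappa\le3\chi=O(t^{1-2\gamma})$ colors, and Lemma~\ref{lem:together} uses
$O(t)$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}(a)]
Each call in Lemma~\ref{lem:reduce} has size $t>n/\log n$ and weights in
$[1,2n^{1-\eps}\log n]$. For large $n$, this range lies within $[1,t^{1-\eps/2}]$. By
Lemma~\ref{lem:bounded} with $\delta=\eps/2$, the call costs $O(t)$. The sizes of all
calls sum to at most $6n$.
\end{proof}

\subsection{Handle Arbitrary Weights with Few Random Bits}

The weight bounds were used twice above: to make the instance sparse, and to find free
colors. We now do each step with a hash function. The first step uses the observation
of~\cite{LC24} that sampling blue nodes removes the high-degree red nodes without knowing
any degrees.

\begin{lemma}\label{lem:rand}
For arbitrary weights, a zero-error polynomial time algorithm solves the neighbor problem
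of size $t$ with $O(\log t)$ random bits and $O(t+Z)$ queries. Here $Z\ge0$ is a random
variable with $\Ex[Z]=O(t^{7/8})$.
\end{lemma}
\begin{proof}
Let $D$ and $\chi$ be the least powers of two with $D\ge t^{1/4}$ and $\chi\ge t^{5/8}$.
Independently choose $h_1:B\to[D]$ and $h_2:[t]\to[\chi]$, each with uniform and pairwise
independent values. Truncating random affine maps on the field with
$2^{\lceil\log t\rceil}$ elements does this with $O(\log t)$ bits.

Let $S=h_1^{-1}(1)$, so that $\Ex[|S|]\le t^{3/4}$. Run $\Scan$ on the singletons of $S$
with $\eps=1/8$, at a cost of $O(t+|S|t^{1/8})$. Every red node with a neighbor in $S$
finds one, and we delete it. For a red node with $d$ neighbors, the number of them in $S$
has mean $d/D$ and variance at most $d/D$. By Chebyshev's inequality, the node survives
with probability at most $D/d$. Hence the number $M$ of edges at surviving red nodes
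satisfies $\Ex[M]\le tD$.

Form the $\gamma$-groups of the remaining instance with $\gamma=1/8$. These do not depend
on $h_2$, and at most $M$ pairs of them conflict. Give group $a$ the color $h_2(a)$. With
two queries per group, find all groups that conflict with a group of the same color, and
give each of these a private color instead. Conditioned on $h_1$, their expected number is
at most $2M/\chi$. The resulting coloring is proper, and its number of colors satisfies
\[
\Ex[\kappa]\le\chi+2tD/\chi=O(t^{5/8}).
\]
Finish with Lemma~\ref{lem:together}. The claim holds with
$Z=|S|t^{1/8}+\kappa t^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Use Lemma~\ref{lem:rand}, with fresh random bits, for each call in Lemma~\ref{lem:reduce}.
Calls occur only in phases with $2^i<\log n$, so we use $O(\log n\log\log n)$ bits. Let
$Z^*$ be the sum of the variables $Z$ over all calls. The number of queries is at most
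$C'(n+Z^*)$ for an absolute constant $C'$. Conditioning on the history before each call
gives
\[
\Ex[Z^*]=O\Bigl(\sum_i(n/2^i)^{7/8}\Bigr)=O(n^{7/8}).
\]
By Markov's inequality, the algorithm finishes within $2C'n$ queries with probability
$1-O(n^{-1/8})$. If it has not finished by then, we stop it and run the algorithm of
Theorem~\ref{thm:forest}(b). The output is always correct, and the number of queries is
always $O(n\log\log n)$. Its expectation is $O(n+n^{7/8}\log\log n)=O(n)$.
\end{proof}

\section{Conclusion}

The deterministic cut-query complexity of connected components is $\Theta(n)$, for
weighted graphs and hypergraphs alike. The same holds for spanning forests when the
weights lie in $[1,n^{1-\eps}]$. For spanning forests with arbitrary weights, the
deterministic complexity lies between $\Omega(n)$ and $O(n\log\log n)$, and we leave this
gap open. By Lemma~\ref{lem:reduce}, an $O(t)$-query algorithm for the neighbor problem
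would close it. Algorithm~\ref{alg:attach} does not give one, because it locates a
neighbor only within a class, and classes can be very large.

\appendix
\section{Missing Proofs}\label{app}

It remains to prove Lemma~\ref{lem:coin}. We repeatedly halve the intervals of positive
sum, guess that each sum lies entirely in one half, and correct the wrong guesses. This
plan follows Bshouty and Mazzawi~\cite{BM12}, and the queries used for guessing go back to
Lindstr\"om~\cite{Lin71} (see also~\cite{Bsh09}). What we add is to locate many wrong
guesses at once, with $O(1)$ queries each. That subproblem is small enough to allow
exhaustive search in polynomial time.

We use one outside result. It is the case of the main theorem of~\cite{BM15} in which the
prime lies between $N$ and $2N$.

\begin{lemma}[Bshouty and Mazzawi~\cite{BM15}]\label{lem:BM}
For $2\le k\le N$, there is a $0/1$ matrix with $N$ columns and $O(k\log N/\log k)$ rows
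in which every $k$ columns are linearly independent over $\mathbb R$.
\end{lemma}

\begin{lemma}\label{lem:slow}
Any $x\in\mathbb R_{\ge0}^N$ can be learned deterministically with $O(\|x\|_0+\sqrt N)$
sum queries in time $2^{O(N^2)}$.
\end{lemma}
\begin{proof}
Try $k=\lceil\sqrt N\rceil$, and double $k$ after each failure. If $2k\ge N$, query every
coordinate and stop. Otherwise, find by exhaustive search a $0/1$ matrix with as few rows
as possible in which every $2k$ columns are independent. It has at most $N$ rows, and
$O(k)$ rows by Lemma~\ref{lem:BM}. Query these rows.

At most one vector $z$ with at most $k$ nonzero entries fits the answers, and we look for
it by trying all supports. If it exists, query the complement of its support. If the
answer is zero, then $\|x\|_0\le k$ by nonnegativity, so $x=z$ and we stop. In all other
cases the trial fails. A trial costs $O(k)$ queries and succeeds once $k\ge\|x\|_0$.
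\end{proof}

\begin{lemma}\label{lem:first}
Suppose we have $r$ lists of hidden nonnegative numbers, each of length at most $r^2$, and
can query the sum of any set of entries from these lists. Then $O(r)$ queries and
deterministic time $2^{O(r^2)}$ suffice to find, for every list, its first positive entry
or the fact that it has none.
\end{lemma}
\begin{proof}
Let $\rho=\lceil\sqrt r\rceil$. Keep an interval in each list, initially the whole list.
In one round, cut each interval as evenly as possible into $\rho$ consecutive pieces, some
possibly empty. For $j=1,\dots,\rho$, apply Lemma~\ref{lem:slow} to the vector of sums of
the $j$th pieces, using only the lists that have not yet shown a positive piece in this
round. Replace each interval by its first positive piece, and discard the lists with none.

Each list contributes at most one positive coordinate in a round, so a round costs
$O(r+\rho\sqrt r)=O(r)$ queries. Since $\rho^4\ge r^2$, four rounds leave intervals of
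length one.
\end{proof}

The next lemma performs one level of halving.

\begin{lemma}\label{lem:level}
Let $I_1,\dots,I_p\subseteq[N]$ be disjoint sets with known sums $v_i=x(I_i)>0$, and let
$I_i=I_i'\sqcup I_i''$ be given partitions. Put $a_i=x(I_i')$. Call $i$ \emph{split} if
$0<a_i<v_i$, and let $\sigma$ be the number of split indices. For any integer $\ell\ge1$,
all $a_i$ can be found deterministically with $O(p/\ell+\sigma+\ell^24^{\ell})$ sum
queries, in time polynomial in $N$ and $2^{\ell}$.
\end{lemma}
\begin{proof}
\emph{Initial queries.} Let $\calS=\{S\subseteq[2\ell]:|S|\ge\ell\}$, so that
$|\calS|\ge4^\ell/2$. Divide the indices into $\lceil p/\ell\rceil$ \emph{blocks} of at
most $\ell$ indices. Divide the blocks into \emph{systems} of $|\calS|$ blocks, the last
system possibly having fewer. Within each system, label the blocks by distinct members of
$\calS$. Write $S_i$ for the label of the block containing $i$.

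Order each block by nonincreasing $v_i$. If $i$ is in position $j$ of its block, set
$c_i=2^{\ell-j}$. Then
\begin{equation}\label{eq:dominate}
c_iv_i>\sum_{i'\text{ after }i\text{ in its block}}c_{i'}v_{i'}.
\end{equation}
The set $S_i$ has $2^{|S_i|-1}\ge c_i$ subsets of even size. Let $\calF_i$ be a family of
exactly $c_i$ of them. For every system and every $U\subseteq[2\ell]$, one sum query gives
\[
Q(U)=\sum_{i\text{ in the system}:\;U\cap S_i\in\calF_i}a_i .
\]
These are $O(p/\ell+4^\ell)$ queries in all.

\emph{One equation per block.} Fix a system and a label $S$. Consider the coefficient of
$a_i$ in $\sum_{U\subseteq S}(-1)^{|U|}Q(U)$. If $S\not\subseteq S_i$, it is zero, since
toggling a fixed element of $S\setminus S_i$ in $U$ changes the sign and preserves
$U\cap S_i$. If $S_i=S$, it is $c_i$. If $S_i\supsetneq S$, it is an integer that we can
compute. We treat the blocks of each system in order of nonincreasing label size, learning
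all values in a block before moving on. On reaching a block, we therefore know
$\sum c_ia_i$ over that block.

\emph{Attempts.} The values learned in the current block will always form a prefix of it.
An \emph{attempt} begins by computing $Z=\sum c_ia_i$ over the remaining indices of the
block. It then goes through these indices in order. At index $i$, it guesses
$\hat a_i=v_i$ if $Z\ge c_iv_i$ and $\hat a_i=0$ otherwise, and subtracts $c_i\hat a_i$
from $Z$.

If the earlier guesses of the attempt are right and $a_i\in\{0,v_i\}$, then the guess for
$i$ is right, by~\eqref{eq:dominate}. So the first wrong guess, if there is one, is at a
split index. To complete the attempt, we locate the first wrong guess, accept the guesses
before it, and query its true value directly. If there is no wrong guess, we accept them
all. Each attempt finishes a block or learns the value at a new split index. There are
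thus at most $\lceil p/\ell\rceil+\sigma$ attempts.

\emph{Locating wrong guesses.} The error $|a_i-\hat a_i|$ equals $x(I_i')$ if
$\hat a_i=0$, and equals $x(I_i'')$ if $\hat a_i=v_i$. So the sum of the errors at any set
of indices is one sum query. Let $r=\lceil\sqrt\ell\rceil$. While at least $r$ systems are
unfinished, start one attempt in each of $r$ such systems, and apply
Lemma~\ref{lem:first} to their lists of errors. This completes $r$ attempts with $O(r)$
queries and $2^{O(\ell)}\,\mathrm{poly}(N)$ time. All attempts together therefore cost
$O(\lceil p/\ell\rceil+\sigma)$ queries.

When fewer than $r$ systems are unfinished, query their remaining values one by one. This
takes at most $r\ell4^\ell\le\ell^24^\ell$ queries.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
Pad $x$ with zeros so that $N\ge2$ is a power of two, and set
$\ell=\lceil(\eps/4)\log N\rceil$. Query $x([N])$, and stop if it is zero. Otherwise
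descend through the $\log N$ levels of dyadic intervals. At each level we know the
intervals of positive sum and their sums, and Lemma~\ref{lem:level} gives the sums of
their halves. The last level gives $x$.

Every level has $p\le\|x\|_0$ positive intervals. Each split index increases the number of
positive intervals by one, so the values of $\sigma$ sum to less than $\|x\|_0$. The total
number of queries is
\[
O\Bigl(\frac{\|x\|_0\log N}{\ell}+\|x\|_0+\ell^24^\ell\log N\Bigr)
=O\bigl(\|x\|_0+N^{\eps/2}\log^3N\bigr)=O(\|x\|_0+N^{\eps}).
\]
The running time is polynomial because $2^\ell=O(N)$.
\end{proof}

\end{document}
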